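\documentclass[pra,twocolumn,floatfix]{revtex4}
\usepackage{amsmath,amssymb,amsfonts,hyperref,times}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\id}{\mathbb{I}}
\newcommand{\hN}{\hat N}
\newcommand{\tc}{{\rm C}}
\newcommand{\tl}{{\rm L}}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\bra}[1]{\langle #1|}
\newcommand{\proj}[1]{|#1\rangle\langle #1|}

\begin{document}
\title{Ultimate error probabilities for the discrimination of local and common noise}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider two harmonic oscillators driven by classical Gaussian fields and determine how well a probe of mean energy $E$ can tell {\em local} from {\em common} noise, when both the input state and the measurement are arbitrary. For $M$ parallel runs, we bound the minimum error probability from above and from below within a factor independent of $M$. This gives the optimal error exponent in closed form, at every energy and noise strength. No Gaussian probe attains it, and a noiseless ancilla improves it only when the local noise is strong enough to break entanglement. For a single run, the minimum error probability decreases as $1/E$, against $1/\sqrt E$ for the best Gaussian states of the two oscillators. We find the exact coefficient, with and without an ancilla, and show that in the second case it is attained by a triangular grid state of the relative mode.
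\end{abstract}
\maketitle

\section{Introduction}\label{s:intro}
The decoherence of an extended quantum system depends strongly on whether its parts feel the same noise or independent noises. A common environment may leave some collective degrees of freedom untouched \cite{zan} and may even generate entanglement \cite{bra}. The distinction matters in practice, e.g. for trapped ions heated by fluctuating electric fields \cite{bro}, and one would like to make it with few runs of an experiment and little energy.

Trapani and Paris \cite{tp} formulated this task as a channel discrimination problem for two oscillators coupled to classical stochastic fields. They studied Gaussian probes numerically, found a joint measurement of the two positions to be the best of the homodyne schemes they considered, and compared it with bounds evaluated on the same Gaussian inputs. The smallest error probability allowed at a given energy was left undetermined.

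Related limits are known for a single noisy mode. At unbounded energy, twin beams are optimal for discriminating or estimating excess noise \cite{tw,pl}. At finite energy, there are precision limits for noise estimation \cite{sz} and Chernoff exponents for detecting random displacements with a given Gaussian probe \cite{tsa}. Computable bounds on asymmetric exponents have been derived and applied to dephasing channels \cite{hua}. Closest to our problem, Sharma, Sanders and Wilde \cite{ssw} reduced the energy-constrained fidelity between the identity and an additive-noise channel to a quadratic program, whose solution is non-Gaussian. Mishra, Oskouei and Wilde \cite{mow} solved it at low energy for one and two modes, showed that it is not multiplicative, and left larger energies open.

In this paper, we optimize the scheme of Ref.~\cite{tp} over all probes and all measurements. For many parallel runs we obtain the exact error exponent, Eqs.~(\ref{xi}) and (\ref{main1}). We then prove that Gaussian probes never attain it, and that without an ancilla they reach only half of it at large energy, Eqs.~(\ref{gap}) and (\ref{gauss}). For a single run we obtain the exact large-energy behavior of the error probability, Eq.~(\ref{main2}), which improves quadratically on every strategy of the kind studied in Ref.~\cite{tp}. The fidelity problem of Refs.~\cite{ssw,mow} is solved along the way in the limits of many modes and of large energy.

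Several ingredients come from earlier work. Maximally entangled states of fixed total photon number have been used to simulate Gaussian channels \cite{pir}, and grid states \cite{gkp} to sense displacements \cite{dtw,kou}. One of our lower bounds uses the sharp Gaussian minorants that prove the universal optimality of the triangular lattice \cite{oai}. Those functions have already been applied to Abrikosov vortex lattices \cite{dfs,abr}, a problem that overlaps with ours as explained in Sec.~\ref{s:single}.

The paper is structured as follows. Section~\ref{s:model} describes the model and Sec.~\ref{s:disc} collects the tools of state discrimination. Repeated runs are treated in Sec.~\ref{s:many}, Gaussian probes in Sec.~\ref{s:gauss} and the single run in Sec.~\ref{s:single}. Section~\ref{s:out} summarizes the results and their scope.

\section{The Interaction Model}\label{s:model}
\subsection{Local and common interaction}
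Let $D(\zeta)=\exp(\zeta a^\dagger-\bar\zeta a)$ and $d\mu(\zeta)=d^2\zeta/\pi$. An oscillator driven by a circular Gaussian field evolves through the additive-noise channel
\be
\Phi_\beta(\rho)=\frac1\beta\int d\mu(\zeta)\,e^{-|\zeta|^2/\beta}D(\zeta)\rho D^\dagger(\zeta),
\ee
which obeys $\Phi_\beta\Phi_{\beta'}=\Phi_{\beta+\beta'}$. For the resonant Ornstein-Uhlenbeck fields of Ref.~\cite{tp}, $\beta=\lambda(t-1+e^{-t})$, where $\lambda$ is the coupling and $t$ the interaction time. In what follows $\beta>0$ is arbitrary.

Under local noise the two oscillators receive independent displacements of variance $\beta$, and under common noise they receive the same one. In terms of the center-of-mass and relative modes $a_\pm=(a_1\pm a_2)/\sqrt2$, a probe $\rho_0$ is thus mapped to
\be\label{out}
\rho_\tl=\Phi^+_\beta\Phi^-_\beta(\rho_0)\quad\mbox{or}\quad\rho_\tc=\Phi^+_{2\beta}(\rho_0).
\ee
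The hypotheses differ on both modes. Moreover, the center of mass may serve as a noisy quantum memory for the relative mode, so that neither can be discarded a priori.

\subsection{Input states}
We allow $M$ runs in parallel, with independent realizations of the fields. The probe is any state of the $2M$ oscillators, possibly entangled across the runs, such that
\be
\Tr[\rho_0(\hN_++\hN_-)]\le ME,\qquad E>0.
\ee
Here $\hN_\pm$ counts the quanta in the $M$ modes $a_\pm$, and $\hN_++\hN_-$ is the total number of quanta in the oscillators. We call the probe {\em bare} if nothing else is available, as in Ref.~\cite{tp}, and {\em assisted} if it may be entangled with a noiseless ancilla of any size and energy. Tensor powers of channels and Kraus operators are left implicit, and we write $\Phi(\psi)$ for $\Phi(\proj\psi)$.

\subsection{Phase-space identities}
For a trace-class operator $A$, let $\chi_A(\zeta)=\Tr[AD(\zeta)]$ and $A_\gamma=D(\gamma)AD^\dagger(\gamma)$. We recall \cite{cg} that $\Tr[A^\dagger X]=\int d\mu\,\bar\chi_A\chi_X$ and $\int d\mu(\gamma)A_\gamma=(\Tr A)\id$. The function $\gamma\mapsto\Tr[XA_\gamma]$ is the transform of $\chi_A(-\zeta)\chi_X(\zeta)$ under the unitary map $\hat u(\gamma)=\int d\mu(\zeta)e^{\gamma\bar\zeta-\bar\gamma\zeta}u(\zeta)$. Hence
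\be\label{planch}
\int\! d\mu(\gamma)|\Tr[XA_\gamma]|^2=\int\! d\mu(\zeta)|\chi_A(-\zeta)\chi_X(\zeta)|^2,
\ee
or, in operator form,
\be\label{kraus}
\int\! d\mu(\gamma)A_\gamma\rho A_\gamma^\dagger=\int\! d\mu(\zeta)|\chi_A(-\zeta)|^2D(\zeta)\rho D^\dagger(\zeta).
\ee
For $\nu>0$, let $\omega_\nu=(1-z)z^{\hN}$ with $z=(\nu-1)/(\nu+1)$. Its characteristic function is $e^{-\nu|\zeta|^2/2}$, and it is a thermal state if $\nu\ge1$. Choosing $A=\omega_{1/\beta}/\sqrt\beta$ in Eq.~(\ref{kraus}) gives the Kraus form familiar from teleportation \cite{hof},
\begin{gather}\label{K}
\Phi_\beta(\rho)=\int d\mu(\alpha)K_\alpha\rho K_\alpha,\\
K=\sqrt{1-q^2}\,q^{\hN},\qquad q=\frac{1-\beta}{1+\beta}.\notag
\end{gather}

Besides the trace and Hilbert-Schmidt norms $\|X\|_1$ and $\|X\|_2$, we use
\be
\|X\|_{(b)}^2=\int d\mu(\zeta)\,e^{-b|\zeta|^2}|\chi_X(\zeta)|^2.
\ee
If $\rho=\proj\psi$, then $\Tr[\rho\rho_\gamma]=|\chi_\rho(\gamma)|^2$, so that $u=|\chi_\rho|^2$ is self-dual \cite{sc}:
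\be\label{dual}
\hat u=u.
\ee

\section{Quantum State Discrimination}\label{s:disc}
A test is an operator $0\le T\le\id$ whose occurrence is read as common noise. Its errors are $\epsilon_\tc=\Tr[(\id-T)\rho_\tc]$ and $\epsilon_\tl=\Tr[T\rho_\tl]$. For equal priors, the Helstrom error probability \cite{hel} is
\be
P_e(\rho_\tc,\rho_\tl)=\tfrac12\min_T(\epsilon_\tc+\epsilon_\tl).
\ee
We denote its infimum over bare probes by $P_M(E)$, and over assisted probes by $P_M^{\rm a}(E)$.

The definition of $P_e$ extends to positive operators of any trace. It is then increasing in each argument and superadditive, and it cannot decrease when the same channel acts on both arguments. For two vectors $u$ and $v$,
\be\label{two}
P_e(\proj u,\proj v)\ge\frac{|\langle u|v\rangle|^2}{2(\|u\|^2+\|v\|^2)}.
\ee
Indeed, splitting $\id=(\id-T)+T$ gives $|\langle u|v\rangle|\le\sqrt{\epsilon_\tc}\|v\|+\sqrt{\epsilon_\tl}\|u\|$, and the Cauchy-Schwarz inequality does the rest. Applied to optimal purifications of two states, Eq.~(\ref{two}) also gives $P_e(\rho,\sigma)\ge\frac14\Tr[\rho\sigma]$.

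All our upper bounds use the {\em survival test}. The center of mass is left in the vacuum, the relative modes and the ancilla, if any, are prepared in a pure state $\psi$, and common noise is inferred if $\psi$ is found again. If $\rho$ is the reduced state of the relative modes, then $\epsilon_\tc=0$ and $\epsilon_\tl$ is the fidelity
\be
F_\beta(\rho)=\beta^{-M}\|\rho\|^2_{(1/\beta)}.
\ee
For pure $\rho$, Eq.~(\ref{dual}) implies $F_\beta=\beta^{-M}F_{1/\beta}$.

Let now $\psi$ and $\varphi$ be vectors of $M$ noisy modes and of any other systems, and let $X$ be the partial trace of $\ket\psi\bra\varphi$ over the latter. The pure-loss channel ${\cal L}$ of transmissivity $\tau=\beta/(1+\beta)$ maps $\chi(\zeta)$ to $\chi(\sqrt\tau\zeta)e^{-(1-\tau)|\zeta|^2/2}$. A change of variables therefore yields
\be\label{loss}
\bra\varphi\Phi_\beta(\psi)\ket\varphi=\frac{\|X\|^2_{(1/\beta)}}{\beta^M}=\frac{\|{\cal L}(X)\|_2^2}{(1+\beta)^M}.
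\ee
The case $\varphi=\psi$ is the identity used in Ref.~\cite{ssw}. Since $\|{\cal L}(X)\|_2\le\|X\|_1$, a first consequence is
\be\label{top}
\Phi_\beta(\psi)\le(1+\beta)^{-M}\id\qquad(\|\psi\|=1).
\ee

A second consequence is an inequality in the opposite direction. For $0\le x<1$ and $\kappa>0$, set
\be
c=\frac{1-x^2}{1+\beta},\qquad s_\kappa=\frac{1+\kappa x}{1+\kappa}.
\ee
Each quantum survives ${\cal L}$ with probability $\tau$, so that $\Tr[x^{\hN}{\cal L}(X)]=\Tr[s_\beta^{\hN}X]$. Also, $\|x^{\hN}\|_2^2=(1-x^2)^{-M}$. By the Cauchy-Schwarz inequality, Eq.~(\ref{loss}) is at least $c^M|\bra\varphi s_\beta^{\hN}\ket\psi|^2$ for every $\varphi$, i.e.
\be\label{dom}
\Phi_\beta(\psi)\ge c^M\,s_\beta^{\hN}\proj\psi s_\beta^{\hN}.
\ee

\section{Repeated Measurements}\label{s:many}
In this section we determine the optimal error exponent. Set $\kappa=\beta$ for assisted probes and $\kappa=\min(\beta,1/\beta)$ for bare probes, and define
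\begin{align}
\xi&=\ln\frac{1+\beta}{1-x^2}+2E\ln\frac{1+\kappa}{1+\kappa x},\label{xi}\\
x&=\frac{2\kappa E}{1+\sqrt{1+4\kappa^2E(E+1)}}.\notag
\end{align}
Thus $e^{-\xi}=c\,s_\kappa^{2E}$, and $x$ maximizes this expression, being the root in $(0,1)$ of
\be\label{stat}
\frac{x}{1-x^2}=\frac{\kappa E}{1+\kappa x}.
\ee
Our first result is that $P=P_M(E)$ and $P=P^{\rm a}_M(E)$, each with its own $\kappa$, satisfy
\be\label{main1}
\frac14\,e^{-M\xi}\le P\le\frac e2\sqrt{1+\kappa(E+1)}\;e^{-M\xi}.
\ee
The lower bound holds for all $M$, $E$ and $\beta$, and the upper bound whenever $ME$ is an integer. Rounding $ME$ down and using the continuity of $\xi$, we get $-M^{-1}\ln P\to\xi$ for every $E$.

\subsection{Lower bound}
Purifying the probe can only help, so let it be a vector $\psi$. The outputs (\ref{out}) are obtained by applying the same channel $\Phi_\beta^+$ to $\Phi_\beta^+(\psi)$ and to $\Phi_\beta^-(\psi)$. By Eq.~(\ref{dom}), these two states dominate $c^M\proj u$ and $c^M\proj v$, with $u=s_\beta^{\hN_+}\psi$ and $v=s_\beta^{\hN_-}\psi$. Both vectors have norm at most one, and their overlap involves only the total number of quanta. Equation~(\ref{two}) and Jensen's inequality give
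\be\label{low}
P_e\ge\tfrac14c^M\big\langle s_\beta^{\hN_++\hN_-}\big\rangle^2\ge\tfrac14c^Ms_\beta^{2ME}.
\ee
This is the claim for assisted probes, and for bare probes if $\beta\le1$.

Consider next a bare probe and $\beta>1$. The outputs are obtained by applying $\Phi^+_{\beta-1}$ to $\Phi_\beta^+(\rho')$ and to $\Phi_\beta^-(\rho')$, where $\rho'=\Phi_1^+(\rho_0)$. The Kraus operators (\ref{K}) of $\Phi_1$ are projectors on coherent states. Hence $\rho'$ is a mixture of products $\ket\alpha\otimes\ket\psi$, where the states $\psi$ of the relative modes have average energy at most $ME$.

For one such product, put $\sigma=\Phi_\beta(\psi)$ and $F=\bra\psi\sigma\ket\psi$. The common-noise state is displaced thermal on the center of mass, and dominates $\proj u$ with $u=(1+\beta)^{-M/2}\ket\alpha\otimes\ket\psi$. By the Cauchy-Schwarz inequality, the local-noise state dominates $\proj v$ with $v=F^{-1/2}\ket\alpha\otimes\sigma\ket\psi$. We have $|\langle u|v\rangle|^2=(1+\beta)^{-M}F$ and, by Eq.~(\ref{top}), $\|v\|^2\le(1+\beta)^{-M}$. Equation~(\ref{two}) then bounds the error by $F/4$ from below. Self-duality and Eq.~(\ref{dom}), written for $1/\beta$, give
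\be\label{low2}
F=\beta^{-M}\bra\psi\Phi_{1/\beta}(\psi)\ket\psi\ge c^M\big\langle s_{1/\beta}^{\hN}\big\rangle^2.
\ee
Averaging over the mixture with Jensen's inequality completes the proof of the lower bound.

\subsection{Fixed-number probes}
Let $\Pi_k$ project on the states of the $M$ relative modes with $k$ quanta in total, and let $d_k=\Tr\,\Pi_k=\binom{M+k-1}{k}$. We take $N=ME$ and $\rho=\Pi_N/d_N$. Loss commutes with passive transformations, which act irreducibly at fixed $k$. Thus ${\cal L}(\rho)$ is a binomial mixture of the states $\Pi_k/d_k$, and Eq.~(\ref{loss}) gives $F_\beta(\rho)=(1+\beta)^{-M}\Sigma(\beta)$, where
\be
\Sigma(\kappa)=\frac1{(1+\kappa)^{2N}}\sum_{k=0}^N\binom Nk^2\frac{\kappa^{2k}}{d_k}.
\ee
With an ancilla, the survival test on a purification of $\rho$ has error probability $F_\beta(\rho)/2$.

Without an ancilla, we draw $\psi$ uniformly from the unit sphere of the range of $\Pi_N$. Random states were considered for one mode in Ref.~\cite{sc}. The average of $\proj\psi^{\otimes2}$ is the normalized projector on the symmetric subspace, so the average of $|\bra\psi D\ket\psi|^2$ is at most $|\Tr[\rho D]|^2+\Tr[\rho D\rho D^\dagger]$. Since $\Tr[\rho\Phi_\beta(\rho)]=\|\rho\|_{(\beta)}^2=\beta^{-M}F_{1/\beta}(\rho)$, some $\psi$ has fidelity at most
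\be
(1+\beta)^{-M}[\Sigma(\beta)+\Sigma(1/\beta)].
\ee
Pairing the terms $k$ and $N-k$ and using that $d_k$ is nondecreasing shows that $\Sigma(1/\kappa)\le\Sigma(\kappa)$ for $\kappa\le1$. For both kinds of probe we thus have $P\le(1+\beta)^{-M}\Sigma(\kappa)$.

To estimate the sum, put $p=\kappa x/(1+\kappa x)$ and introduce the probability distributions
\be
B_k=\binom Nkp^k(1-p)^{N-k},\quad G_k=d_kx^{2k}(1-x^2)^M.
\ee
Direct substitution gives
\be\label{ratio}
\frac{\Sigma(\kappa)}{(1+\beta)^M}=e^{-M\xi}\sum_k\frac{B_k^2}{G_k}\le e^{-M\xi}\max_k\frac{B_k}{G_k}.
\ee
By Eq.~(\ref{stat}) the two distributions have the same mean $m=Np=Mx^2/(1-x^2)$. In terms of the Poisson weights $\pi_y(j)=e^{-y}y^j/j!$, their ratio is then
\be
\frac{B_k}{G_k}=\frac{M+m}{M}\,\frac{\pi_{N-m}(N-k)\,\pi_{M+m}(M+k-1)}{\pi_N(N)\,\pi_M(M)}.
\ee
Stirling's bound gives $\pi_j(j)\ge1/(e\sqrt j)$. Furthermore, $\max_y\sqrt y\,\pi_y(j)=[(j+\frac12)/e]^{j+1/2}/j!$ decreases with $j$, because $\int_{j+1/2}^{j+3/2}\ln t\,dt\le\ln(j+1)$. Hence $\pi_y(j)\le(2ey)^{-1/2}$, and
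\be
\frac{B_k}{G_k}\le\frac e2\sqrt{\frac{N(M+m)}{(N-m)M}}=\frac e2\sqrt{\frac{1+\kappa x}{1-x^2}}=\frac e2\sqrt{\frac{\kappa E}{x}}.
\ee
Since $\kappa E/x\le1+\kappa(E+1)$, Eq.~(\ref{main1}) follows.

\subsection{Role of the ancilla}
The optimal exponent is reached without using the center of mass at all. As $s_\kappa$ decreases with $\kappa$, an ancilla increases the exponent if and only if $\beta>1$, and $\beta=1$ is the value at which $\Phi_\beta$ becomes entanglement breaking. At large energy,
\be\label{xilarge}
\xi=\begin{cases}\ln(e\beta E)+o(1)&\mbox{assisted},\\ \ln[e\min(\beta,1)E]+o(1)&\mbox{bare}.\end{cases}
\ee
For comparison, the survival test with twin beams has exponent $\ln[1+\beta(2E+1)]$, as follows from the fidelity given in Ref.~\cite{mow}. Equations~(\ref{dom}) and (\ref{ratio}) also show that $e^{-\xi}$, with $\kappa=\beta$, is the regularized energy-constrained fidelity between the identity and $\Phi_\beta$.

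\section{Gaussian Input States}\label{s:gauss}
We now show that Gaussian probes fall short of the optimum, whatever the measurement and even if they are entangled across the runs. Covariance matrices $V$ are normalized so that the vacuum has $V=\id$. Then $\Phi_\beta$ adds $2\beta\id$ to $V$, and centered Gaussian states have overlap $\det[(V+V')/2]^{-1/2}$ \cite{wee}. Displacements commute with both channels, so we may center the probe. A mixed Gaussian state is a mixture of displaced copies of a pure one of lower energy, so we may also take it pure.

The overlap formula applied to $\omega_\nu$ gives, for a centered Gaussian state and $0<s<1$,
\be
\langle s^{\hN}\rangle=\det\Big[\id+\frac{1-s}{2}(V-\id)\Big]^{-1/2}\ge e^{-(1-s)\langle\hN\rangle},
\ee
where we used $\ln(1+y)\le y$ and $\Tr(V-\id)=4\langle\hN\rangle$. This estimate replaces Jensen's inequality in Eq.~(\ref{low}). It may also be used in Eq.~(\ref{low2}), since the conditional states $\psi$ are Gaussian and centering them leaves $F$ unchanged. Every Gaussian probe, bare or assisted, therefore obeys
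\be\label{gap}
P_e\ge\tfrac14e^{-M(\xi-\Gamma)},\quad\Gamma=2E(s_\kappa-1-\ln s_\kappa)>0.
\ee

For bare Gaussian probes the loss is much larger at high energy, namely
\be\label{gauss}
P_e\ge\frac14\left[\Big(\frac{2\beta}{1+3\beta^2}\Big)^2\frac1{\sqrt{1+E}}\right]^M.
\ee
To prove it, we unravel the factor $\Phi_\beta^+$ shared by the two outputs by means of Eq.~(\ref{K}). With $\phi_\alpha=K_\alpha^+\psi$,
\be\label{unravel}
\rho_\tc=\int\! d\mu(\alpha)\Phi_\beta^+(\phi_\alpha),\quad\rho_\tl=\int\! d\mu(\alpha)\Phi_\beta^-(\phi_\alpha).
\ee
The normalized $\phi_\alpha$ are conditional states of a Gaussian measurement. They are pure and Gaussian, with a covariance matrix $V$ that does not depend on $\alpha$. Superadditivity and the overlap bound of Sec.~\ref{s:disc} give $P_e\ge\frac14\det(V+\beta\id)^{-1/2}$.

Let $V_\pm$ be the diagonal blocks of $V$. Averaged over $\alpha$, the center-of-mass state of $D_+^\dagger(\alpha)\phi_\alpha$ is $K^2$, which is thermal with covariance $\nu_0\id$, where $\nu_0=(1+\beta^2)/2\beta$. The covariance of a mixture dominates the average covariance, so $V_+\le\nu_0\id$. The relative modes keep their average state, so $\Tr V_-\le M(4E+2)$.

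By purity, $V_-$ has the same symplectic eigenvalues as $V_+$, and these lie in $[1,\nu_0]$. Williamson's theorem then gives $W\le V_-\le\nu_0W$ for a positive symplectic matrix $W$, whose eigenvalues come in pairs $z_i^{\pm1}$. The arithmetic-geometric mean inequality and $4\beta\nu_0\le(\nu_0+\beta)^2$ yield
\begin{align}
\det(V_-+\beta\id)&\le\prod_{i=1}^M[\nu_0^2+\beta^2+\beta\nu_0(z_i+z_i^{-1})]\notag\\
&\le[(\nu_0+\beta)^2(1+E)]^M.
\end{align}
Since $\det(V_++\beta\id)\le(\nu_0+\beta)^{2M}$, Fischer's inequality for block determinants proves Eq.~(\ref{gauss}).

The dependence on $E$ in Eq.~(\ref{gauss}) is sharp, because a squeezed vacuum has $F_\beta=[(1+\beta)^2+4\beta E]^{-1/2}$. The best bare Gaussian exponent is thus $\frac12\ln E+O(1)$, one half of Eq.~(\ref{xilarge}). For $M=1$, no choice of Gaussian state and detector in the setting of Ref.~\cite{tp} makes the error decrease faster than $E^{-1/2}$.

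\section{Single-Shot Measurement}\label{s:single}
We turn to $M=1$, where Eq.~(\ref{main1}) does not fix the scaling with $E$. Let $\Lambda\subset\mathbb C$ be the triangular lattice with cell area $\pi$, and
\be
\Theta(b)=\sum_{\ell\in\Lambda}e^{-b|\ell|^2}=\sum_{j,k\in\mathbb Z}e^{-2\pi b(j^2+jk+k^2)/\sqrt3}.
\ee
Our last result is that, for every $\beta>0$,
\be\label{main2}
\lim_{E\to\infty}EP_1^{\rm a}(E)=\frac2{9\beta},\quad
\lim_{E\to\infty}EP_1(E)=\frac{2\,\Theta(1/\beta)}{9\beta}.
\ee
An ancilla thus lowers the error by the factor $\Theta(1/\beta)$. This is about $1.0003$ for the parameters $\lambda=t=1$ of Ref.~\cite{tp}, about $1.16$ for $\beta=1$, and asymptotic to $\beta$ for strong noise. In the rest of this section $b=1/\beta$.

For $\beta=1$, the fidelity of a pure state is the integral of its squared Husimi function, i.e. the interaction energy of a condensate in the lowest Landau level. Trial states with a triangular lattice and a parabolic envelope are well known there \cite{abn}, and their optimality was recently derived from the minorants of Ref.~\cite{oai} in Ref.~\cite{dfs}, see also Ref.~\cite{abr}. We claim no novelty for that case of the fidelity minimization, or for the idea of applying the minorants to it. Equation~(\ref{main2}) requires in addition all values of $\beta$, and a lower bound that withstands arbitrary tests and entanglement with the center of mass.

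\subsection{Optimal probes}
With an ancilla, we purify the state $\rho$ with Fock weights $2(L-k)/[L(L+1)]$, $0\le k<L$, which is a state of minimum purity at fixed energy \cite{dod}. Its energy is $(L-1)/3$ and its purity is $2(2L+1)/[3L(L+1)]$. Taking $L=\lfloor3E\rfloor+1$, the survival test gives $P_1^{\rm a}\le\frac b2\Tr\rho^2\sim2b/9E$.

Without an ancilla, let $\ell_1,\ell_2$ be a basis of $\Lambda$. The operators $D(\ell_1)$ and $D(\ell_2)$ commute, so that
\be
S_{j\ell_1+k\ell_2}=e^{i(j\vartheta_1+k\vartheta_2)}D(\ell_1)^jD(\ell_2)^k
\ee
is a representation of $\Lambda$, with $S_\ell$ equal to $D(\ell)$ up to a phase. The function $Z(\eta)=\sum_{m\in\Lambda}\bra0D(\eta)S_m\ket0$ is bounded and continuous, and $|Z(\ell)|=|Z(0)|$ on $\Lambda$. The number $Z(0)$ is real and its average over $\vartheta_1,\vartheta_2$ is one, so we fix the phases such that $Z(0)\ge1$. Our probe is the normalized version of the grid state
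\be
\ket{\psi_R}=\frac1{\sqrt R}\sum_{\ell\in\Lambda}\sqrt{w_\ell}\,S_\ell\ket0,\quad w_\ell=\Big(1-\frac{|\ell|^2}R\Big)_+,
\ee
where $(y)_+=\max(y,0)$. Its characteristic function is
\begin{align}
\bra{\psi_R}D(\eta)\ket{\psi_R}&=\sum_{m\in\Lambda}h_m(\eta)\bra0D(\eta)S_m\ket0,\label{chigrid}\\
h_m(\eta)&=\frac1R\sum_{\ell\in\Lambda}\sqrt{w_\ell w_{\ell+m}}\;e^{\eta\bar\ell-\bar\eta\ell},\notag
\end{align}
and the $m$th matrix element has modulus $e^{-|\eta+m|^2/2}$.

As $R\to\infty$, the sums over $\ell$ are Riemann sums, and those over $m$ are dominated by a Gaussian. We obtain $\|\psi_R\|^2\to Z(0)/2$ and, using $aS_\ell\ket0=\ell S_\ell\ket0$, also $\bra{\psi_R}\hN\ket{\psi_R}/R\to Z(0)/6$. The normalized state therefore has energy $E\sim R/3$.

The exponentials in $h_m$ form an orthonormal basis on the torus $\mathbb C/\Lambda$, so that
\be
R\int_{\mathbb C/\Lambda}\!\!d\mu\,|h_m-h_0|^2=\frac1R\sum_\ell w_\ell\big(\sqrt{w_{\ell+m}}-\sqrt{w_\ell}\big)^2.
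\ee
This is bounded uniformly in $m$ and tends to zero for each $m$. The periodization of $e^{-b|\eta|^2-|\eta+m|^2}$ is $O(e^{-b|m|^2/(1+b)})$. By the triangle inequality and dominated convergence, Eq.~(\ref{chigrid}) thus differs from $h_0Z$ by $o(R^{-1/2})$ in $L^2(e^{-b|\eta|^2}d\mu)$.

Finally, the positive measure $R|h_0|^2d\mu$ on the torus has Fourier coefficients $R^{-1}\sum_\ell w_\ell w_{\ell+m}\to1/3$, and so it converges weakly to a point mass $1/3$ at the origin. Integrating it against the periodization of $e^{-b|\eta|^2}|Z(\eta)|^2$ gives $Z(0)^2\Theta(b)/3$ in the limit. After normalization,
\be
F_\beta\sim\frac{4b\,\Theta(b)}{3R}\sim\frac{4b\,\Theta(b)}{9E},
\ee
and the survival test attains the second value in Eq.~(\ref{main2}).

\subsection{A stable uncertainty relation}
The lower bounds rest on the following single-mode inequality. Let $0<\theta<1$. There is a constant $C$, depending only on $b$ and $\theta$, such that
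\be\label{stable}
\sqrt{\frac R3}\,\|X\|_{(b)}\ge\sqrt\theta\,\Tr\Big[\rho\Big(1-\frac{\hN+C}R\Big)\Big]-C\|X-\rho\|_1
\ee
for all $R>0$, all trace-class $X$ and all positive $\rho$ of finite trace and energy. If $\rho$ is restricted to rank one, the same holds for every $0<\theta<\Theta(b)$. It is essential that the last term does not grow with the energy.

The rank-one case uses Theorem 1.2 of Ref.~\cite{oai}. After rescaling the plane by $\sqrt\pi$, it states that for every Gaussian $g(\zeta)=e^{-b'|\zeta|^2}$, $b'>0$, there is a real radial Schwartz function $f$ such that $f\le g$ and $\hat f\ge0$ everywhere, while $f=g$ and $\hat f=0$ on $\Lambda\setminus\{0\}$. Poisson summation then gives $1-f(0)+\hat f(0)=\Theta(b')$.

We first show that there are $b''\ge b'>b$ and $\theta'>\theta$ such that
\be\label{lp}
\|\sigma\|_{(b')}^2\ge\theta'\|\sigma\|_{(b'')}^2
\ee
for every positive $\sigma$ in the class considered. For arbitrary rank, take $b''=b'$ and $\theta'=1$. For rank one, choose $b'>b$ and $\theta<\theta'<\theta''<\Theta(b')$. The continuous function $g-f+\hat f$ is nonnegative, and exceeds $\theta''$ on some disk $|\zeta|\le r$. With $u=|\chi_\sigma|^2$, Eq.~(\ref{dual}) gives $\int d\mu\,fu=\int d\mu\,\hat fu$, whence
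\be
\|\sigma\|_{(b')}^2=\int d\mu\,(g-f+\hat f)u\ge\theta''\int_{|\zeta|\le r}d\mu\,u.
\ee
It follows that $\|\sigma\|^2_{(b'')}\le[1/\theta''+e^{-(b''-b')r^2}]\,\|\sigma\|^2_{(b')}$, which is Eq.~(\ref{lp}) for $b''$ large.

Next, we localize in phase space. For $\nu>\max(1,b'')$, let $J=\sqrt{\omega_\nu}$ and $X^\gamma=J_\gamma XJ_\gamma$. Up to a phase, $\chi_{X^\gamma}(\eta)=\Tr[XA_\gamma]$ with $A=JD(\eta)J$. Now $\chi_A(-\zeta)$ is the characteristic function of a twin beam evaluated at $(\eta,\bar\zeta)$, so that
\be
|\chi_A(-\zeta)|^2=e^{-\nu(|\zeta|^2+|\eta|^2)+2\sqrt{\nu^2-1}\,{\rm Re}(\zeta\bar\eta)}.
\ee
Equation~(\ref{planch}) and a Gaussian integration over $\eta$ give
\be
\int d\mu(\gamma)\|X^\gamma\|_{(b')}^2=\frac{\|X\|^2_{(b_\nu)}}{\nu+b'},\qquad b_\nu=\frac{\nu b'+1}{\nu+b'}.
\ee
We fix $\nu$ so large that $b_\nu\ge b$ and $\theta'(1-b''/\nu)\ge\theta$. Then
\be\label{loc}
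\nu\int d\mu(\gamma)\|X^\gamma\|_{(b')}^2\le\|X\|_{(b)}^2.
\ee

Define $Q(\gamma)=\nu\,\Tr[\rho^\gamma(\omega_\nu)_\gamma]=\Tr[\rho\,(\nu\omega_\nu^2)_\gamma]$. The operator $\nu\omega_\nu^2$ is the thermal state $\omega_{\nu'}$ with $\nu'=(\nu+1/\nu)/2$, and $\int d\mu(\gamma)|\gamma|^2(\omega_{\nu'})_\gamma=\hN+(1+\nu')/2$. Therefore $Q\ge0$ and
\be\label{mom}
\int d\mu\,Q=\Tr\rho,\quad\int d\mu\,|\gamma|^2Q\le\Tr[\rho(\hN+\nu)].
\ee
The Cauchy-Schwarz inequality gives
\be
\frac{Q(\gamma)}\nu\le\int d\mu(\zeta)e^{-\nu|\zeta|^2/2}|\chi_{\rho^\gamma}(\zeta)|\le\frac{\|\rho^\gamma\|_{(b'')}}{\sqrt{\nu-b''}}.
\ee
Localization does not increase the rank, so Eq.~(\ref{lp}) applies to $\rho^\gamma$ and yields $\sqrt\nu\,\|\rho^\gamma\|_{(b')}\ge\sqrt\theta\,Q(\gamma)$. For $Y=X-\rho$ we have $\|Y^\gamma\|_{(b')}\le\|Y^\gamma\|_1/\sqrt{b'}$, and thus
\be\label{point}
\sqrt\nu\,\|X^\gamma\|_{(b')}\ge\sqrt\theta\,Q(\gamma)-\sqrt{\nu/b'}\,\|Y^\gamma\|_1.
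\ee

We integrate Eq.~(\ref{point}) against $w(\gamma)=(1-|\gamma|^2/R)_+$, which has $\int d\mu\,w^2=R/3$. By Eq.~(\ref{loc}), the left-hand side gives at most $\sqrt{R/3}\,\|X\|_{(b)}$. The first term on the right is bounded by Eq.~(\ref{mom}), since $w\ge1-|\gamma|^2/R$. For the second, the singular value decomposition of $Y$ and $\int d\mu\,J_\gamma^2=\id$ give $\int d\mu\,\|Y^\gamma\|_1\le\|Y\|_1$. This proves Eq.~(\ref{stable}), with $C=\max(\nu,\sqrt{\nu/b'})$.

\subsection{Lower bound}
Take any probe $\rho_0=\sum_i\proj{\psi_i}$ of energy at most $E$ and any test $T$. As in Eq.~(\ref{unravel}), let $\phi_{i\alpha}=K^+_\alpha\psi_i$. We project the center of mass on displaced Fock states,
\be
v_y=(\proj j)^+_\alpha\,\phi_{i\alpha}=\sqrt{1-q^2}\,q^j(\proj j)^+_\alpha\,\psi_i.
\ee
Here $y=(i,\alpha,j)$, and $\sum_y$ will denote the sum over $i$ and $j$ together with the integral $d\mu(\alpha)$. Tracing out everything but the relative mode, we define
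\be
\rho_y=\Tr'\proj{v_y},\qquad X_y=\Tr'\big[\ket{\phi_{i\alpha}}\bra{v_y}T\big].
\ee
The operators $\rho_y$ add up to the initial state of the relative mode. For a bare probe each $v_y$ is a product vector, so that $\rho_y$ has rank at most one.

At fixed $i$ and $\alpha$ the vectors $v_y$ are orthogonal, and $\chi_{X_y}(\eta)=\bra{v_y}TD_-(\eta)\ket{\phi_{i\alpha}}$. We use $T\ge T^2$ and Bessel's inequality, omitting the terms with $v_y=0$, and then the Cauchy-Schwarz inequality with $\sum_y\|v_y\|^2=1$. The result is
\be\label{bessel}
\beta\epsilon_\tl\ge\sum_y\frac{\|X_y\|^2_{(b)}}{\|v_y\|^2}\ge\Big(\sum_y\|X_y\|_{(b)}\Big)^2.
\ee

The projector defining $v_y$ acts on a traced system, so that $\rho_y=\Tr'\ket{\phi_{i\alpha}}\bra{v_y}$ and $\|X_y-\rho_y\|_1\le\|\phi_{i\alpha}\|\,\|(\id-T)v_y\|$. Summing over $i$ and $\alpha$ with the Cauchy-Schwarz inequality and using Eq.~(\ref{kraus}), we find
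\begin{align}
\Delta&\equiv\sum_y\|X_y-\rho_y\|_1\le\sqrt{1-q^2}\sum_j|q|^j\sqrt{\delta_j},\\
\delta_j&=\int d\mu(\zeta)\,|\bra jD(\zeta)\ket j|^2\,\varepsilon(\zeta),\notag
\end{align}
where $\varepsilon(\zeta)=\Tr[(\id-T)D_+(\zeta)\rho_0D_+^\dagger(\zeta)]\in[0,1]$. The average of $\varepsilon(\zeta)$ over the Gaussian of variance $2\beta$ is exactly $\epsilon_\tc$. Splitting the integral at a radius $r$ gives
\be
\delta_j\le2\beta e^{r^2/2\beta}\epsilon_\tc+\int_{|\zeta|>r}\!d\mu\,|\bra jD(\zeta)\ket j|^2.
\ee
Hence each $\delta_j\le1$ vanishes as $\epsilon_\tc\to0$, uniformly over probes and tests. Since $|q|<1$, so does $\Delta$.

We now sum Eq.~(\ref{stable}) over the pairs $(X_y,\rho_y)$ with $R=3E$. Together with Eq.~(\ref{bessel}), this gives
\be
\sqrt{E\beta\epsilon_\tl}\ge\sqrt\theta\,\Big(\frac23-\frac C{3E}\Big)-C\Delta.
\ee
Nearly optimal strategies have error probability $O(1/E)$, by the constructions above, and so $\epsilon_\tc$ and $\Delta$ vanish as $E\to\infty$. Their error probability is at least $\epsilon_\tl/2\ge[2\theta+o(1)]/9\beta E$. Letting $\theta\to1$ for assisted probes and $\theta\to\Theta(b)$ for bare probes proves Eq.~(\ref{main2}).

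Reference~\cite{oai}, which is a preprint, enters only through the factor $\Theta(b)$ in this last lower bound. Without it, the limit points of $EP_1(E)$ are still confined between $2/9\beta$ and $2\Theta(1/\beta)/9\beta$, and all our other results are unaffected. We also note that Eq.~(\ref{stable}) with $X=\rho$, together with the assisted probe above, shows that the energy-constrained fidelity of Refs.~\cite{ssw,mow} is asymptotic to $4/9\beta E$.

\section{Conclusions}\label{s:out}
We have determined the quantum limits to the discrimination of local and common classical noise by two oscillators of given mean energy. For parallel runs, the minimum error probability is $e^{-M\xi}$ up to a bounded factor, with $\xi$ given by Eq.~(\ref{xi}). This exponent is attained by states of the relative modes with a fixed total number of quanta, and by no Gaussian state. For a single run, a grid state turns the Gaussian scaling $E^{-1/2}$ into $E^{-1}$ with the best possible coefficient. In both regimes an ancilla is of little or no use unless the noise is strong.

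Our bounds concern parallel strategies, and we have not determined whether adaptive ones do better. The single-run coefficients are asymptotic in $E$, and the bare many-run probes are shown to exist by averaging rather than constructed. Finding explicit versions of the latter, and assessing the survival test under imperfect preparation and detection, remain open problems.

\end{document}
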